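\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Thin exhaustions by halving projections]{Thin exhaustions of $\boldsymbol\ell^{\boldsymbol p}\boldsymbol G$ by halving projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monod and Petersen showed that if $G$ has an infinite elementary amenable subgroup and $2<p<\infty$, then $\ell^pG$ is exhausted by closed invariant subspaces which all meet one non-zero closed invariant subspace trivially. We give a short elementary proof, in which a fourth moment estimate takes the place of Saeki's singular measures and of the Feit--Thompson Theorem.
\end{abstract}

\maketitle

\section*{Introduction and Statement of the Result}

Let $G$ be a discrete group. The von Neumann dimension of closed invariant subspaces of $\ell^2G$ is faithful, additive and continuous along increasing unions. Gournay~\cite{Go10,Go12} and Hayes~\cite{Hayes} have investigated how much of this survives in $\ell^pG$.

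\medskip
A question of Gaboriau~\cite[Question~1.1]{Go12} tests these properties without reference to any particular definition of dimension. Following~\cite{MP}, call an increasing sequence $(E_i)$ of closed left-invariant subspaces of $\ell^pG$ an \emph{invariant exhaustion} if its union is dense. Call it \emph{thin} if some closed left-invariant subspace $F\neq0$ satisfies $E_i\cap F=0$ for every $i$. The question is whether thin exhaustions can be ruled out. Gournay~\cite{Go12} ruled them out for amenable $G$ and $p\leq2$, whereas Monod and Petersen proved the following~\cite[Theorem~1 and Corollary~2]{MP}.

\begin{theorem}[Monod--Petersen]\label{thm:main}
Let $2<p<\infty$. If $G$ is an infinite elementary amenable group, or merely contains one, then $\ell^pG$ has a thin invariant exhaustion.
\end{theorem}

The original proof first passes to an infinite abelian subgroup. For torsion groups this takes a theorem of Hall--Kulatilaka~\cite{HK}, which rests on the Feit--Thompson Theorem. It then requires a measure on the dual group with null support and with Fourier transform in $\ell^p$. This measure comes from a theorem of Saeki~\cite{Saeki}, supplemented by a separate construction for groups of bounded exponent.

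\medskip
The proof below needs neither abelian subgroups nor singular measures. We cut a projection into small pieces and keep a random half of them; in $\ell^p$, the result is almost one half of the projection. Iterating gives decreasing projections $a_n$ such that $2^na_n$ has a non-zero limit. Their kernels provide the exhaustion, and their common fixed vectors form $F$. Apart from Parseval's formula and the Fourier transform on a finite group, the only input is Chou's theorem that \emph{elementary amenable torsion groups are locally finite}~\cite[Theorem~2.3]{Chou}.

\medskip
From~\cite{MP} we retain the use of Chou's theorem and the idea of separating $E_i$ from $F$ by convolution operators. On the circle, keeping random subintervals and renormalizing is a familiar way to produce Cantor measures with small Fourier coefficients; see e.g.~\cite{LP,SS}. Random constructions of such measures go back to Salem~\cite{Salem}, and related constructions occur in the study of sets of uniqueness for $\ell^p$~\cite{Katznelson,FTG}. The observation made here is that the selection argument uses only the orthogonality of the pieces, and therefore applies directly in a non-commutative group algebra.

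\section*{Proof of the Result}

Fix $2<p<\infty$ and let $q\in(1,2)$ be the conjugate exponent, so that $\ell^qG\subseteq\ell^2G\subseteq\ell^pG$. Scalars are complex, $\delta$ is the point mass at the identity $e$, and
\[
(x*a)(g)=\sum_{h\in G}x(h)\,a(h^{-1}g),\qquad a^*(g)=\overline{a(g^{-1})}.
\]
For $a\in\ell^qG$, the map $x\mapsto x*a$ commutes with left translations, and it is continuous from $\ell^pG$ to $\ell^\infty G$ by H\"older's inequality.

By a \emph{projection} we mean an element $a\in\ell^qG$ with $a=a^*=a*a$. Any $v\in\ell^2G$ satisfies $\|v*v^*\|_\infty\leq\|v\|_2^2=(v*v^*)(e)$ by the Cauchy--Schwarz inequality. Hence every projection satisfies
\begin{equation}\label{eq:proj}
\|a\|_\infty\leq\|a\|_2^2=a(e)\leq1,
\end{equation}
where the last bound follows from $a(e)^2\leq\|a\|_2^2$.

Let $A\subseteq\ell^qG$ be a subspace which contains $\delta$ and is an associative $*$-algebra for the above operations. We call $A$ \emph{divisible} if, for every $\eta>0$, each projection in $A$ is a finite sum of projections $b_j\in A$ with $b_j(e)\leq\eta$ and $b_j*b_k=0$ for $j\neq k$.

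\begin{lemma}\label{lem:half}
Let $a$ be a projection in a divisible algebra $A$ and let $\varepsilon>0$. There is a projection $b\in A$ with $a*b=b*a=b$ and $\|2b-a\|_p\leq\varepsilon$.
\end{lemma}

\begin{proof}
Given $\eta>0$, write $a=\sum_jb_j$ as in the definition. Choose independent uniform signs $s_j=\pm1$ and put
\[
b=\sum_{j:\,s_j=1}b_j,\qquad w=2b-a=\sum_js_jb_j.
\]
For any signs, $b$ is a projection with $a*b=b*a=b$. Moreover $w*w^*=a$, so that $\|w\|_2^2=a(e)\leq1$.

Let $\sigma(g)=\sum_j|b_j(g)|^2$. Since $\sum_jb_j(e)=a(e)\leq 1$, applying~\eqref{eq:proj} to each $b_j$ gives
\[
\sigma(g)\leq\sum_jb_j(e)^2\leq\eta\qquad\text{and}\qquad\sum_g\sigma(g)=\sum_jb_j(e)\leq1.
\]
When we expand $|w(g)|^4$ and take expectations, a term survives only if its four indices agree in pairs. There are three pairings, so $\mathbb E|w(g)|^4\leq3\sigma(g)^2$. Summing over $g$ yields $\mathbb E\|w\|_4^4\leq3\eta$. Thus some choice of signs has $\|w\|_\infty^4\leq3\eta$, and then
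\[
\|w\|_p^p\leq\|w\|_\infty^{p-2}\,\|w\|_2^2\leq(3\eta)^{(p-2)/4}.
\]
As $p>2$, this is at most $\varepsilon^p$ for small $\eta$.
\end{proof}

\begin{proposition}\label{prop:thin}
If $\ell^qG$ contains a divisible algebra, then $\ell^pG$ has a thin invariant exhaustion.
\end{proposition}

\begin{proof}
Starting from $a_0=\delta$, Lemma~\ref{lem:half} provides projections $a_n$ such that
\[
a_n*a_m=a_m*a_n=a_n\quad(n\geq m),\qquad\|2a_{n+1}-a_n\|_p\leq4^{-n-1}.
\]
Then $\|2^{n+1}a_{n+1}-2^na_n\|_p\leq2^{-n-2}$. Therefore $2^na_n$ converges in $\ell^pG$ to some $f$ with $\|f-\delta\|_p\leq1/2$. In particular, $f\neq0$ and $a_n\to0$. Define
\[
E_i=\{x\in\ell^pG: x*a_m=0\text{ for all }m\geq i\},\qquad
F=\{x\in\ell^pG: x*a_m=x\text{ for all }m\}.
\]
These are closed invariant subspaces with $E_i\subseteq E_{i+1}$ and $E_i\cap F=0$.

Letting $n\to\infty$ in $2^na_n*a_m=2^na_n$ shows that $f\in F$, so $F\neq0$. Finally, $\delta-a_i$ lies in $E_i$ and tends to $\delta$. The closure of $\bigcup_iE_i$ is thus a closed invariant subspace containing $\delta$, and so it is all of $\ell^pG$.
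\end{proof}

It remains to exhibit a divisible algebra. By Chou's theorem, a group as in Theorem~\ref{thm:main} has
\begin{enumerate}[(A)]
\item an infinite cyclic subgroup $\langle z\rangle$, or
\item an infinite locally finite subgroup $H$.
\end{enumerate}

\subsection*{Proof in case (A)}
For a step function $\varphi$ on $\mathbb R/\mathbb Z$, define $\widehat\varphi$ on $G$ by
\[
\widehat\varphi(z^k)=\int_0^1\varphi(t)\exp(-2\pi ikt)\,dt
\]
and by zero outside $\langle z\rangle$. These coefficients are $O(1/|k|)$, so $\widehat\varphi\in\ell^qG$. By Parseval's formula, $\varphi\mapsto\widehat\varphi$ is a $*$-isomorphism from the step functions (modulo null sets) onto a convolution algebra $A$ containing $\delta$. The projections of $A$ correspond to indicator functions of finite unions of arcs, and the value of such a projection at $e$ is the total length of the arcs. Cutting into disjoint arcs of length at most $\eta$ shows that $A$ is divisible.

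\subsection*{Proof in case (B)}
Take $A=\mathbb CH$. Given a projection $a\in A$ and $\eta>0$, choose a finite subgroup $K<H$ which contains the support of $a$ and has $|K|\geq\eta^{-2}$. The irreducible unitary representations $\pi$ of $K$, of dimensions $d_\pi$, give a $*$-isomorphism $\mathbb CK\cong\bigoplus_\pi M_{d_\pi}(\mathbb C)$, with
\[
\sum_\pi d_\pi^2=|K|\qquad\text{and}\qquad x(e)=\frac1{|K|}\sum_\pi d_\pi\operatorname{Tr}\pi(x)\quad(x\in\mathbb CK).
\]
Diagonalizing each $\pi(a)$ writes $a$ as a sum of mutually orthogonal projections, each of which has rank one in a single block $\pi$ and vanishes in the others. Such a projection takes the value $d_\pi/|K|\leq|K|^{-1/2}\leq\eta$ at $e$. Hence $A$ is divisible.

\medskip
In both cases, Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:thin}.\qed

\section*{Remarks}
\begin{enumerate}[(i)]
\setlength{\itemsep}{8pt}
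\item The role of the hypothesis $p>2$ is visible in Lemma~\ref{lem:half}. For every choice of signs one has $\|2b-a\|_2=\|a\|_2$. Random signs spread out this fixed $\ell^2$-mass, which makes the $\ell^p$-norm small.

\item As in~\cite{MP}, a single vector $f$ can serve for all $p>2$. Both algebras above lie in $\ell^qG$ for every $q>1$, so at step $n$ we may apply Lemma~\ref{lem:half} with the exponent $2+1/(n+1)$. Then $2^na_n$ converges in every $\ell^pG$ with $p>2$, and $\|f-\delta\|_\infty\leq1/2$.

\item For $G=\mathbb Z$, the projections $a_n$ correspond to decreasing finite unions of arcs $S_n$ of total length $O(2^{-n})$. The densities $2^n\mathbf 1_{S_n}$ converge weakly to a measure supported on the null set $\bigcap_n\overline{S_n}$, whose Fourier transform is $f$. A measure of the kind used in~\cite{MP} is thus a by-product of the argument.

\item Monod and Petersen conjecture that the conclusion of Theorem~\ref{thm:main} holds for every infinite group. We do not settle this conjecture, since we have constructed divisible algebras only in cases (A) and (B).
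\end{enumerate}

\end{document}
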